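\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ztwo}{\mathbb Z_2}
\newcommand{\inv}{^{-1}}

\begin{document}
\title{Galois and $\theta$ Cohomology via Midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Suppose $\sigma$ is a real form of a complex reductive group $G$, with
Cartan involution $\theta$. Adams proved that the Galois cohomology
$H^1_\sigma(\Gamma,G)$ is canonically isomorphic to $H^1_\theta(\Ztwo,G)$.
We give a short, self-contained proof. Both sets consist of conjugacy
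classes of involutions in one extension of $G$. They are exchanged by
multiplying with a commuting conjugate of the compact involution
$\sigma\theta$, and this operation is its own inverse.

\section{Introduction}

Suppose $\sigma$ is a real form, i.e.\ an antiholomorphic involution, of a
complex reductive algebraic group $G$. Fix a Cartan involution $\theta$ for
$\sigma$. Thus $\theta$ is a holomorphic involution, $\sigma\theta=\theta\sigma$,
and $\sigma_c=\sigma\theta$ is a compact real form: the group $U=G^{\sigma_c}$
is compact and meets each component of $G$. (We allow $G$ to be
disconnected; the last condition is automatic in the connected case.)
Letting $\Gamma=\mathrm{Gal}(\C/\R)$ act through $\sigma$, and $\Ztwo$ through
$\theta$, we obtain two nonabelian cohomology sets.

\begin{theorem}[\cite{adams}, \cite{at}]
\label{t:main}
The pointed sets $H^1_\sigma(\Gamma,G)$ and $H^1_\theta(\Ztwo,G)$ are
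canonically isomorphic.
\end{theorem}

For connected $G$ this is the main theorem of \cite{adams}. There, following
Borovoi \cite{borovoi}, each side is computed as the cohomology of a
fundamental Cartan subgroup modulo a Weyl group. The simplest earlier proof
we know, and the one closest to ours, is due to Adams and Ta\"ibi
\cite[Section 4]{at}, who adapt an argument of Borel and Serre
\cite[Th\'eor\`eme 6.8]{bs}. They quote the Cartan decomposition
$G=U\exp(i\mathfrak u)$ from \cite{mostow}. One calculation with cocycles then shows
that $H^1(\Ztwo,U)$ maps onto each of the two sets, and a second that these maps
are injective. See \cite{alw} for a version of this reduction for general Lie
groups.

The proof given here goes directly from one side to the other. Adjoin $\sigma$
and $\theta$ to $G$ at the same time, so that cocycles of both kinds become
involutions in a single group. Let $C$ be the conjugacy class of $\sigma_c$ in
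this group. The isomorphism is
$$
s\longmapsto sa\qquad(a\text{ any element of }C\text{ commuting with }s).
$$
Since $(sa)a=s$, this map is bijective as soon as it is well defined. That it is
well defined follows from one observation, used twice: two elements of $C$ have
a unique midpoint, which is therefore fixed by every symmetry of the pair.

So there is no intermediate cohomology set, and no calculation with cocycles.
Nor do we quote the Cartan decomposition, or any conjugacy theorem. We keep only
one ingredient of that decomposition, the square root of a positive definite
matrix, and prove what we need about it. The whole proof occupies Sections
\ref{s:prelim}--\ref{s:G}. In Section \ref{s:relation} we check that the
isomorphism is functorial, and is the same as those of \cite{adams} and \cite{at}.

The ideas we combine are old. Extracting a root of a product of involutions is the
classical way to prove existence and conjugacy of Cartan involutions
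\cite[Chapter III, \S7]{helgason}, \cite{mostow}, \cite[Section 3]{at}. The same device
is familiar in finite group theory; see \cite{borovik} for its history, and
\cite{ll} for an axiomatic treatment of midpoints. Extended groups come from the
theory of strong real forms \cite{abv}, \cite{adc}. Our contribution is to notice
that the classical argument can be run in one extended group, instead of in the
automorphism group of $G$. The center is then not lost, and the argument yields
Theorem \ref{t:main} rather than only its adjoint case.

\section{Preliminaries on Cohomology and Involutions}
\label{s:prelim}

Let $\tau$ be $\sigma$ or $\theta$, and abbreviate the corresponding
cohomology set by $H^1_\tau$. By definition it is the quotient of
$\{g\in G\mid g\tau(g)=1\}$ by the relation $g\sim xg\tau(x)\inv$ $(x\in G)$.
We write $[g]$ for the class of $g$; the basepoint is $[1]$.

Form the semidirect product
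$$
E=G\rtimes(\Ztwo\times\Ztwo),
$$
where the two factors $\Ztwo$ have generators $\delta_\sigma,\delta_\theta$,
and $\delta_\tau g\delta_\tau\inv=\tau(g)$. In $E$ we have
$(g\delta_\tau)^2=g\tau(g)$ and
$x(g\delta_\tau)x\inv=xg\tau(x)\inv\delta_\tau$. Hence $g\mapsto g\delta_\tau$
identifies
\begin{equation}
\label{e:H1}
H^1_\tau=\{G\text{-conjugacy classes of involutions in }G\delta_\tau\}.
\end{equation}
The element $c=\delta_\sigma\delta_\theta$ is an involution, acting on $G$ by
$\sigma_c$. Set
$$
C=\{xcx\inv\mid x\in G\}\subset Gc.
$$
Because $\delta_\sigma$ and $\delta_\theta$ commute with $c$, the set $C$ is
stable under conjugation by all of $E$. The product of any two elements of $C$
lies in $G$.

\section{Midpoints}
\label{s:midpoints}

\begin{proposition}
\label{p:midpoint}
Given $a,b\in C$ there is exactly one $m\in C$ satisfying $mam=b$.
\end{proposition}

We call $m$ the \emph{midpoint} of $a$ and $b$. To construct it we need two
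facts about matrices, which go back to Chevalley \cite[Chapter VI]{chevalley}.
We include their proofs. Write $g^*$ for the conjugate transpose of $g$. By a
\emph{positive} matrix we mean a positive definite Hermitian one. By the
spectral theorem a positive matrix $p$ has a unique positive square root
$p^{1/2}$.

\begin{lemma}
\label{l:matrices}
We can realize $G$ as a Zariski closed subgroup of $GL(n,\C)$ in such a way that
$\sigma_c(g)\inv=g^*$ for all $g\in G$. If $p\in G$ is positive then
$p^{1/2}\in G$.
\end{lemma}

\begin{proof}
Take any closed embedding in $GL(n,\C)$. After averaging a Hermitian inner product
over $U$ we may assume $U$ consists of unitary matrices. The holomorphic
homomorphism $g\mapsto(\sigma_c(g)^*)\inv$ then agrees with the inclusion on $U$.
Since $\mathfrak g=\mathfrak u\oplus i\mathfrak u$ the two maps have the same
differential. So they agree on the identity component $G^0$, and hence on $G=UG^0$.

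Suppose $f$ is a polynomial in the matrix entries which vanishes on $G$.
Diagonalizing $p$ shows that $f(p^t)=\sum_{j=1}^k\alpha_j\mu_j^t$ for all $t\in\R$,
where $\alpha_j\in\C$ and the $\mu_j$ are distinct positive numbers. This vanishes for
$t=0,\dots,k-1$, so by the Vandermonde determinant every $\alpha_j$ is $0$.
Thus $f(p^{1/2})=0$ for all such $f$, i.e.\ $p^{1/2}\in G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:midpoint}]
Let $P$ be the set of positive matrices in $G$. By the Lemma
$P=\{xx^*\mid x\in G\}$ and $xcx\inv=xx^*c$, so $C=Pc$.
After conjugating we may assume $a=c$. Write $b=pc$ and $m=rc$ with $p,r\in P$.
Then $mam=r^2c$, so $mam=b$ has the single solution $r=p^{1/2}$.
\end{proof}

\begin{corollary}
\label{c:symmetry}
Suppose $a,b\in C$, and conjugation by $s\in E$ preserves the set $\{a,b\}$. Then
$s$ commutes with the midpoint of $a$ and $b$.
\end{corollary}

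\begin{proof}
The midpoint $m$ is the only element of $C$ which interchanges $a$ and $b$ by
conjugation, and $sms\inv$ is another such element.
\end{proof}

\section{Cohomology of reductive groups}
\label{s:G}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $s$ be an involution in $G\delta_\sigma$ or $G\delta_\theta$.

\emph{Some $a\in C$ commutes with $s$.} Indeed $s$ preserves $\{c,scs\inv\}$, so by
Corollary \ref{c:symmetry} the midpoint of this pair will do. Then $sa$ is an
involution in the other of the two cosets.

\emph{The $G$-conjugacy class of $sa$ does not depend on $a$.} Suppose $b\in C$
also commutes with $s$. By Corollary \ref{c:symmetry} so does the midpoint $m$ of
$a$ and $b$. Therefore $ma\in G$ commutes with $s$ and conjugates $a$ to $b$,
so it conjugates $sa$ to $sb$.

Conjugating $s$ and $a$ by an element of $G$ conjugates $sa$. So by \eqref{e:H1}
the rule $s\mapsto sa$ defines maps
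$$
\Phi:H^1_\sigma\rightarrow H^1_\theta,\qquad \Psi:H^1_\theta\rightarrow H^1_\sigma,
$$
which depend on nothing but $(G,\sigma,\theta)$. They are inverse to each other,
because $a$ commutes with $sa$ and $(sa)a=s$. They preserve basepoints, because
$\delta_\sigma c=\delta_\theta$.
\end{proof}

\section{Relation with earlier constructions}
\label{s:relation}

Note that $\sigma$ and $\theta$ agree on $U$, so an element of $U$ is a cocycle
for one if and only if it is a cocycle for the other.

\begin{proposition}
\label{p:canonical}
Every class in $H^1_\sigma$ contains a cocycle $u\in U$, and $\Phi[u]=[u]$ for
all such $u$. Consequently $\Phi$ is functorial for homomorphisms
$f:G\rightarrow G'$ satisfying $f\sigma=\sigma'f$ and $f\theta=\theta'f$.
\end{proposition}

\begin{proof}
An involution $s\in G\delta_\sigma$ commutes with some $xcx\inv$, and then $x\inv sx$
commutes with $c$. But $u\delta_\sigma$ commutes with $c$ precisely when $u\in U$,
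and in this case we may take $a=c$, giving $u\delta_\sigma c=u\delta_\theta$.
The last statement holds because $f(U)\subset U'$.
\end{proof}

The isomorphism of \cite[Section 4]{at} satisfies $[u]\mapsto[u]$ by
construction, so it equals $\Phi$. The isomorphism of \cite[Section 4]{adams} is
obtained by representing a class by a cocycle $h$, with $h^2=1$, in a certain Cartan
subgroup stable under $\sigma$ and $\theta$, and sending it to $[h]\in H^1_\theta$.
Here $h^*$ lies in the same Cartan subgroup, so it commutes with $h$, and the
positive matrix $hh^*$ has square $1$. Hence $h\in U$, and this isomorphism
equals $\Phi$ as well.

\begin{remark}
The proof gives a formula. If $s=g\delta_\sigma$ then $scs\inv=gg^*c$, and we may
take $a=rc$ with $r=(gg^*)^{1/2}$. Then
$sa=as=r(g^*)\inv\delta_\theta=r\inv g\delta_\theta$, so
$$
\Phi[g]=[(gg^*)^{-1/2}g].
$$
By symmetry the same formula gives $\Psi$.
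\end{remark}

\begin{example}
Take $G=GL(n,\C)$, $\sigma(g)=(g^*)\inv$ and $\theta=1$. Then $H^1_\sigma$ consists of the
invertible Hermitian matrices modulo $g\sim xgx^*$, and $H^1_\theta$ of the matrices
of square $1$ modulo conjugation. The map $\Phi$ replaces each eigenvalue by its
sign, and Theorem \ref{t:main} is Sylvester's law of inertia.
\end{example}

\begin{remark}
Suppose $z\in U$ is central in $G$, and replace the condition $s^2=1$ in Section
\ref{s:G} by $s^2=z$. Since $z$ commutes with $c$, conjugation by $s$ still preserves
$\{c,scs\inv\}$, and $(sa)^2=s^2$. The same proof therefore matches the
$G$-conjugacy classes of square roots of $z$ in $G\delta_\sigma$ with those in
$G\delta_\theta$. This is the refinement of Theorem \ref{t:main} used for strong
real forms in \cite{at}.
\end{remark}

\begin{remark}
In degree $0$ the two sides are $G^\sigma$ and $G^\theta$, which are in general not
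isomorphic. Higher degrees make sense for abelian $G$, and then the Tate cohomology
groups agree in every degree, as in \cite[Section 3]{adams}. To see this write
$g=(r\inv g)r$ with $r=(gg^*)^{1/2}$. This gives $G=U\times P$, a product of groups
stable under $\sigma$ and $\theta$. Squaring is bijective on $P$, so the Tate
cohomology of $P$ vanishes, and $\sigma=\theta$ on $U$.
\end{remark}

\end{document}
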